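\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\HOM}{\mathcal{H}\mathit{om}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\WR}{\mathcal{R}}
\newcommand{\pt}{\mathrm{pt}}
\renewcommand{\phi}{\varphi}

\title[Incompressibility of Weil transfers]
{An elementary proof of incompressibility\\
for quadratic Weil transfers\\
of generalized Severi-Brauer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Severi-Brauer varieties, Weil transfer, Chow groups.\\
{\em Mathematics Subject Classification:} 14C25; 14M15; 16K20}


\begin{document}

\begin{abstract}
We give a short proof of Karpenko's theorem on the $2$-incompressibility of quadratic Weil
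transfers of generalized Severi-Brauer varieties. It uses neither motives nor induction on the degree of
the algebra, and it does not assume that the generalized Severi-Brauer varieties themselves are incompressible.
The motivic indecomposability in the case of a usual Severi-Brauer variety follows as well.
\end{abstract}

\maketitle

\section{Introduction}

Incompressibility is the extreme case in the theory of canonical dimension, initiated in \cite{BR} and localized at a prime
in \cite{KM}. Only the prime $2$ occurs below. A connected smooth projective variety $Y$ is
{\em $2$-incompressible} if, given an integral variety $Y'$ and morphisms $f,g:Y'\to Y$ with $g$
dominant of odd degree, $f$ is necessarily dominant too. In particular, every rational self-map of such a $Y$ is dominant.
The {\em $2$-motive} of $Y$ is its Chow motive with coefficients in $\F_2$.

For a central simple algebra $D$, let $X(m;D)$ denote the variety of its right ideals of reduced
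dimension $m$. Let $\WR_{L/F}$ denote the Weil transfer. Our purpose is to reprove the two main results of
Karpenko's paper \cite{qweil}, which were motivated by the study of unitary involutions.

\begin{thm}
\label{thm1}
Suppose that $L/F$ is a separable field extension of degree $2$ and that $D$ is a central division $L$-algebra
of degree $2^n$ whose norm to $F$ is split. Then $\WR_{L/F}X(2^i;D)$ is $2$-incompressible for
$i=0,\dots,n$.
\end{thm}

\begin{thm}
\label{thm2}
Under the same hypotheses, $\WR_{L/F}X(1;D)$ has indecomposable $2$-motive.
\end{thm}

The proof in \cite{qweil} is an induction on $n$ which compares motivic decompositions over four fields.
It relies on the motivic Weil transfer, the Krull-Schmidt principle, index reduction, the decomposition
of isotropic flag varieties, and two theorems of \cite{upper}: the structure theorem for upper motives and the
$2$-incompressibility of $X(2^i;D)$. Karpenko and Reichstein \cite[Theorem 11.2]{KR} extended Theorem \ref{thm1} to Galois extensions
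of prime power degree, again by means of upper motives and the motivic Weil transfer. Further extensions are in \cite{products}.

None of these tools is needed here. Our proof of Theorem \ref{thm1} uses only basic facts on Chern classes and central simple algebras,
and the Schubert basis for the Chow ring of a Grassmannian. Correspondences on the Weil transfer commute with two
operations on its geometric Chow ring: the switch of the two factors, and the simultaneous translation
of all Chern roots. The translation forces the Poincar\'e polynomial of a summand to have many factors $1+z^s$.
Evaluating at a root of unity, we find that a summand of a certain homology group of dimension $2^{n-i}$ has
dimension divisible by $2^{n-i}$. So it is zero or everything, and the theorem follows.
For Theorem \ref{thm2} we need, in addition, the nilpotence theorem.

Several ingredients are known, although we prove them in the form we need.
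Lemma \ref{SB} is due to Karpenko \cite[Proposition 2.1.1]{SB}, and the idea of
getting incompressibility from the divisibility of a rank comes from \cite{upper}.
The translation is an instance of the coaction which Petrov and Semenov \cite{PS} use to constrain
motivic summands, and the rational cycles producing it appear in \cite[\S3]{Zh}.
The description \eqref{wedge} of the Chow ring is classical (see \cite{LT}), and the splitting in the
proof of Lemma \ref{homology} is the linear counterpart of \cite[Corollary 10.19]{cellular}.
The homology groups of Section \ref{Homology} are modelled on Margolis homology \cite{Margolis}
and on the Tate cohomology of a tensor square. What appears to be new is their use in the count of Proposition \ref{count}.

Section \ref{Translations} contains the geometry and Section \ref{Homology} the linear algebra.
The theorems are deduced in Section \ref{Proofs}. Two by-products are recorded in Section \ref{Generalizations}.

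\section{Translations}
\label{Translations}

We write $\Ch$ for the Chow ring modulo $2$, graded by codimension, and set
$$
N=2^n,\qquad m=2^i,\qquad q=N/m.
$$

Let $A(r,N)$ be the ring $\Ch$ of the Grassmannian of $r$-planes in an $N$-dimensional space.
It is the ring of symmetric polynomials over $\F_2$ in the Chern roots $x_1,\dots,x_r$ of the tautological bundle,
modulo the span of the Schur polynomials $s_\lambda$ with $\lambda_1>N-r$, and its intersection pairing is perfect
\cite[\S14.7]{Fulton}. The map
$$
f_1\wedge\dots\wedge f_r\;\mapsto\;\det\big(f_a(x_b)\big)\Big/\prod_{a<b}(x_a-x_b)
$$
takes the monomial basis of $\Lambda^r\F_2[x]$ to the Schur basis. It therefore induces an isomorphism
\begin{equation}
\label{wedge}
\Lambda^rV_N\simeq A(r,N),\qquad\text{where } V_N=\F_2[x]/(x^N),
\end{equation}
lowering degrees by $\binom r2$. The map is compatible with adding a new variable $t$ to all the variables.
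Since $(x+t)^N=x^N+t^N$, we obtain a well-defined ring homomorphism, the {\em translation}
$$
\tau:A(r,N)\to A(r,N)[t]/(t^N),\qquad f\mapsto f(x_1+t,\dots,x_r+t).
$$
On a tensor product of such rings (with the same $N$), $\tau$ translates all the variables at once.

Write $\tau f=\sum_{k<N}(\partial_kf)\,t^k$. The operator $\partial_k$ lowers degrees by $k$, and
$$
\partial_k(fg)=\sum_{j=0}^k\partial_jf\cdot\partial_{k-j}g,\qquad
\partial_j\partial_k=\binom{j+k}{j}\partial_{j+k},
$$
because these rules hold for polynomials. (If $j+k\geq N$, the binomial coefficient is even and the last expression is read as $0$.)
In particular, $\partial_k^2=0$ for $k>0$.

Now take $L/F$ and $D$ as in Theorem \ref{thm1}. A bar denotes extension of scalars to a separable closure $\bar F$ of $L$.
A cycle class over $\bar F$ is called {\em rational} if it comes from a class over $L$.
Put $T=X(1;D)$, so that $\Ch\bar T=\F_2[t]/(t^N)$ with $t$ the hyperplane class.
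If $\bar D=W\otimes W^\vee$, then the tautological bundle $J$ of right ideals on $T$ becomes $\cO(-1)\otimes W^\vee$ on $\bar T$.

\begin{lemma}
\label{SB}
For $0<k<N$, the class $t^k\in\Ch\bar T$ is not rational.
\end{lemma}

\begin{proof}
Otherwise $T$ carries a cycle $\beta$ of dimension $e=N-1-k$ whose degree $\delta$ in the projective space $\bar T$ is odd.
The line bundle $\HOM_D(pr_1^*J,pr_2^*J)$ on $T\times T$ becomes $\cO(1,-1)$ over $\bar F$.
Intersecting $\beta\times\beta$ with the $2e$th power of its first Chern class, we get a $0$-cycle of degree $\pm\binom{2e}{e}\delta^2$.
This degree is divisible by $2^n$, since all residue fields of $T\times T$ split $D$.
But the $2$-adic order of $\binom{2e}{e}$ is the number of ones in the binary expansion of $e$, which is less than $n$ as $e<2^n-1$.
\end{proof}

Put $Y=\WR_{L/F}X(m;D)$ and $A=A(m,N)$. If $D'$ is the conjugate of $D$, then $Y_L\simeq X(m;D)\times X(m;D')$. Hence
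$$
B:=\Ch\bar Y=A\otimes A.
$$
Let $\sigma$ be the switch $a\otimes a'\mapsto a'\otimes a$ of $B$.
A correspondence $\alpha\in\Ch_{\dim Y}(Y\times Y)$ acts on $B$ by the degree-preserving operator
$\phi_\alpha(b)=pr_{1*}(\bar\alpha\cdot pr_2^*b)$.

\begin{prop}
\label{commute}
The operator $\phi_\alpha$ commutes with $\sigma$ and with all $\partial_k$.
\end{prop}

\begin{proof}
Let $S$ and $S'$ be the tautological bundles of rank $m$ on the two factors of $\bar Y$. Their Chern classes generate $B$.
By the Skolem-Noether theorem, these bundles do not depend, up to isomorphism, on the splittings of $D$ and $D'$.
So an element of $\operatorname{Gal}(\bar F/F)$ which is non-trivial on $L$ interchanges them and acts on $B$ as $\sigma$.
As $\alpha$ is defined over $F$, the operator $\phi_\alpha$ commutes with $\sigma$.

The norm hypothesis gives $D'\simeq D^{\mathrm{op}}$. Thus $Y_L$ carries tautological bundles $I$ of right ideals and $I'$ of left ideals of $D$,
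with $\bar I=S\otimes W^\vee$ and $\bar I'=W\otimes S'$. The vector bundles $\HOM_D(J,I)$ and $J\otimes_DI'$ on $T\times Y_L$ become
$S\otimes\cO(1)$ and $S'\otimes\cO(-1)$ over $\bar F$. Modulo $2$, their Chern classes are the translates of those of $S$ and $S'$. Consequently,
$$
\tau b\in B[t]/(t^N)=\Ch(\bar T\times\bar Y)\quad\text{is rational for every } b\in B.
$$

The $t$-linear extension of $\phi_\alpha$ is given by the correspondence $\mathrm{id}_T\times\alpha_L$. So the class
$w=\phi_\alpha(\tau b)-\tau(\phi_\alpha b)$ is rational, and we have to show that it is zero. If not, let $w_kt^k$ be its lowest non-zero term; clearly $k>0$.
Choose $b'\in B$ with $\deg(w_kb')=1$. The push-forward of $w\cdot\tau b'$ to $\bar T$ is rational, and its component of codimension $k$ is $t^k$.
This contradicts Lemma \ref{SB}.
\end{proof}

\section{Some homology computations}
\label{Homology}

The Poincar\'e polynomial of a finite-dimensional graded space $U$ is $P_U(z)=\sum_k(\dim U^k)z^k$.
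If an operator $d$ on $U$ lowers degrees by $s\geq0$ and $d^2=0$, we put $H(U,d)=\ker d/dU$. Counting dimensions gives
\begin{equation}
\label{euler}
P_U=P_{H(U,d)}+(1+z^s)P_{dU}.
\end{equation}
We shall apply this formula to three kinds of operators.

\begin{lemma}
\label{acyclic}
Let $C=\bigotimes_jA(r_j,N)$ and let $s<N$ be a power of $2$. If some $r_j$ is not divisible by $2s$, then $H(C,\partial_s)=0$.
\end{lemma}

\begin{proof}
Let $e\leq s$ be the largest power of $2$ dividing this $r_j$, and let $c_e\in A(r_j,N)$ be the $e$th elementary symmetric polynomial.
Then $\partial_ec_e=\binom{r_j}{e}=1$, so that the element $u=c_e^{s/e}$, of degree $s$, satisfies $\partial_su=1$. By the product rule,
$$
\partial_s(uf)+u\,\partial_sf=f+\nu(f),\qquad\text{where }\;\nu(f)=\sum_{0<k<s}\partial_ku\cdot\partial_{s-k}f.
$$
Thus $1+\nu$ is a null-homotopic endomorphism of $(C,\partial_s)$, and it suffices to see that $\nu$ is nilpotent.

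Let $\mathfrak a$ be the ideal generated by the $\partial_ku$ with $0<k<s$. It is nilpotent, as the generators have positive degree.
For such $k$, the element $\partial_l\partial_ku$ is a multiple of a generator if $l+k<s$. It vanishes if $l+k=s$ because $\binom sk$ is even,
and if $l+k>s$ for degree reasons. Hence $\mathfrak a$ and its powers are stable under all $\partial_l$, and
$\nu(\mathfrak a^h)\subset\mathfrak a^{h+1}$ for all $h\geq0$.
\end{proof}

From now on, $d$ denotes the operator $\partial_{m/2}$ on $A=A(m,N)$ if $m>1$, and the zero operator if $m=1$.
Let $\pt\in A$ be the class of a point.

\begin{lemma}
\label{homology}
The space $H(A,d)$ has dimension $q$ and lies in degrees divisible by $m$. The elements $1$ and $\pt$ define non-zero classes in it.
\end{lemma}

\begin{proof}
This is clear for $m=1$, so let $m>1$. Identify $V_m$ with the space of polynomials of degree $<m$.
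Modulo $t^m$ the translation fixes $x^m$. So it respects the decomposition $V_N=\bigoplus_{j<q}x^{jm}V_m$ into $q$ copies of $V_m$.
By \eqref{wedge} we get an isomorphism
$$
A\simeq\Lambda^mV_N\simeq\bigoplus_{r_0+\dots+r_{q-1}=m}A(r_0,m)\otimes\dots\otimes A(r_{q-1},m)
$$
commuting with $\partial_{m/2}$. By Lemma \ref{acyclic} (with $m$ in place of $N$), a summand has no homology unless one of the $r_j$ equals $m$.
The remaining $q$ summands are the lines spanned by the elements $x^{jm}\wedge\dots\wedge x^{jm+m-1}$, of degree $jm^2$ in $A$.
For $j=0$ and $j=q-1$ these elements are $1$ and $\pt$.
\end{proof}

\begin{lemma}
\label{switch}
The map $a\mapsto a\otimes a$ induces a linear isomorphism $A\to H(B,1+\sigma)$ which doubles degrees.
For $2k<N$, it carries $\partial_k$ to $\partial_{2k}$.
\end{lemma}

\begin{proof}
The map is additive because $a\otimes a'+a'\otimes a\in(1+\sigma)B$. A basis $(a_j)$ of $A$ gives a basis
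$(a_j\otimes a_l)$ of $B$ permuted by $\sigma$, and the fixed elements $a_j\otimes a_j$ give a basis of $H(B,1+\sigma)$.
Finally, in $\partial_{2k}(a\otimes a)=\sum_j\partial_ja\otimes\partial_{2k-j}a$ the terms with $j\ne k$ add up to an element of $(1+\sigma)B$.
\end{proof}

\section{Proofs of the main theorems}
\label{Proofs}

If $m=N$, then $Y=\Spec F$ and there is nothing to prove. We assume that $m<N$.

Let $\pi$ be a degree-preserving idempotent operator on $B$ commuting with $\sigma$ and with all $\partial_k$.
It acts on $H(B,1+\sigma)$. By Lemma \ref{switch}, this action is a degree-preserving idempotent $\hat\pi$ on $A$, determined by
$$
\pi(a\otimes a)\equiv\hat\pi a\otimes\hat\pi a\pmod{(1+\sigma)B},
$$
and $\hat\pi$ commutes with $\partial_k$ for $k<N/2$. In particular, it commutes with $d$.

\begin{prop}
\label{count}
The operator $\hat\pi$ acts on $H(A,d)$ as zero or as the identity.
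\end{prop}

\begin{proof}
Put $U=\pi B$ and $\hat U=\hat\pi A$. The image of $\hat\pi$ in the $q$-dimensional space $H(A,d)$ is $H(\hat U,d)$.
We show that its dimension is divisible by $q$.

Let $s$ be a power of $2$ with $s\geq m$. By Lemma \ref{acyclic}, $\partial_s$ has no homology on the direct summand $U$ of $B$ if $s<N$,
and none on the direct summand $\hat U$ of $A$ if $s<N/2$. By \eqref{euler}, $1+z^s$ then divides the corresponding Poincar\'e polynomial.
Let $Q(z)$ be the product of the $1+z^s$ over the powers of $2$ with $m\leq s<N/2$; it has $n-i-1$ factors.
Since the polynomials $1+z^s$ are monic and pairwise coprime, we have in $\Z[z]$
$$
P_{\hat U}=QR\;\text{ for some } R,\qquad\text{and}\qquad(1+z^m)\,Q(z^2)\;\text{ divides }\;P_U.
$$
Next, \eqref{euler} for the operator $1+\sigma$ on $U$ gives
\begin{equation}
\label{parity}
P_U(z)\equiv P_{\hat U}(z^2)=Q(z^2)R(z^2)\pmod 2.
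\end{equation}
So $1+z^m$ divides $R(z^2)$ in $\F_2[z]$. Therefore $R(1)$ is even.

Finally, apply \eqref{euler} to the operator $d$ on $\hat U$ and evaluate at a primitive complex $m$th root of unity $\zeta$.
The last term vanishes, because $1+\zeta^{m/2}=0$ if $m>1$ and $d=0$ if $m=1$.
The homology lies in degrees divisible by $m$ by Lemma \ref{homology}. Hence
$$
\dim H(\hat U,d)=Q(\zeta)R(\zeta)=\frac q2\,R(\zeta).
$$
In particular, the algebraic integer $R(\zeta)$ is rational and thus lies in $\Z$. As $m$ is a power of $2$,
there is a ring homomorphism $\Z[\zeta]\to\F_2$ with $\zeta\mapsto1$. So $R(\zeta)\equiv R(1)\equiv0\pmod2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose that $g:Y'\to Y$ is dominant of odd degree and that $f:Y'\to Y$ is not dominant.
Let $\alpha$ be the class of the closure of $(g,f)(Y')$ in $Y\times Y$. Then $pr_{1*}\alpha=1$ and $pr_{2*}\alpha=0$.
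By the projection formula, $\phi_\alpha$ fixes $1\otimes1$ and kills $\pt\otimes\pt$.
Since $B$ is finite, some positive power $\pi$ of $\phi_\alpha$ is idempotent, and by Proposition \ref{commute} it commutes with $\sigma$ and all $\partial_k$.
We have $\hat\pi(1)=1$ and $\hat\pi(\pt)=0$. But $1$ and $\pt$ are both non-zero in $H(A,d)$ by Lemma \ref{homology}.
This contradicts Proposition \ref{count}.
\end{proof}

For the second theorem we use the nilpotence theorem \cite[Theorem 92.4 with Remark 92.3]{EKM}:
if a projective variety is homogeneous under a semisimple group, then any endomorphism of its $2$-motive which vanishes over a field extension is nilpotent.
It applies to $Y$, which is homogeneous under $\WR_{L/F}\mathrm{PGL}_1(D)$.

\begin{proof}[Proof of Theorem \ref{thm2}]
Here $m=1$, $d=0$, and $B=\F_2[x,y]/(x^N,y^N)$. Let $\alpha$ be a projector on the $2$-motive of $Y$ and put $\pi=\phi_\alpha$.
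Replacing $\alpha$ by $1-\alpha$ if necessary, we have $\hat\pi=0$ by Propositions \ref{commute} and \ref{count}.
By \eqref{parity}, all homogeneous components of $U=\pi B$ then have even dimension.

Suppose that $U\ne0$ and let $U^k$ be its lowest non-zero component. Any $f\in U^k$ is killed by the $\partial_j$ with $j>0$, that is,
$f(x+t,y+t)=f(x,y)$. Since $y^N=0$, we may substitute $t=y$, and we get $f=f(x+y,0)$. So $U^k$ is the line spanned by $(x+y)^k$, a contradiction.

Thus $\pi=0$. The K\"unneth formula and the perfect pairing on $B$ give $\bar\alpha=0$. Being nilpotent and idempotent, $\alpha$ is zero.
\end{proof}

\section{Generalizations}
\label{Generalizations}

The norm hypothesis served only to construct the bundle $J\otimes_DI'$. It can be weakened, which recovers the quadratic case of \cite[Theorem 11.2]{KR}.

\begin{prop}
Theorems \ref{thm1} and \ref{thm2} remain true if, instead of the norm hypothesis, the conjugate algebra $D'$ is
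Brauer-equivalent to $D^{\otimes a}$ for some odd $a>0$.
\end{prop}

\begin{proof}
Morita equivalence turns the bundle $J^{\otimes a}$ of right $D^{\otimes a}$-modules on $T$ into a bundle $J'$ of right $D'$-modules.
Over $\bar F$, it is the tensor product of $\cO(-a)$ with the simple module. Let $I'$ be the tautological bundle of right ideals of $D'$.
Then $\HOM_{D'}(J',I')$ becomes $S'\otimes\cO(a)$. Since $a$ is odd, this bundle can replace $J\otimes_DI'$ in the proof of Proposition \ref{commute}.
\end{proof}

Leaving out the switch, we get a non-inductive proof of the case $p=2$ of \cite[Theorem 4.3]{upper}, which was an input in \cite{qweil}.

\begin{prop}
For a central division algebra $D$ of degree $2^n$ over any field and $0\leq i\leq n$, the variety $X(2^i;D)$ is $2$-incompressible.
\end{prop}

\begin{proof}
The proof of Proposition \ref{commute}, with the bundle $\HOM_D(J,I)$ alone, shows that correspondences on $X(m;D)$ commute with all $\partial_k$ on $A$.
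If the statement were false, we would get, as in the proof of Theorem \ref{thm1}, a degree-preserving idempotent $\pi$ on $A$ commuting with all $\partial_k$,
with $\pi(1)=1$ and $\pi(\pt)=0$. Then $0<\dim H(\pi A,d)<q$ by Lemma \ref{homology}.
On the other hand, by Lemma \ref{acyclic} and \eqref{euler}, $P_{\pi A}$ is divisible by the product of the $1+z^s$ over the powers of $2$ with $m\leq s<N$.
This product equals $q$ at $\zeta$, so that $q$ divides $P_{\pi A}(\zeta)=\dim H(\pi A,d)$, a contradiction.
\end{proof}

\end{document}
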